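# Counting cliques and eigenvalues: a density theorem for graphs of given size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás and Nikiforov, and later Ning and Zhai, bounded the number of triangles of a graph in terms of its size $m$ and spectral radius $\lambda$. We solve the corresponding density problem for every larger clique, over the whole range of $\lambda$. For $s\ge4$, every graph has at least as many copies of $K_s$ as the weighted Lovász–Simonovits graph with the same $m$ and $\lambda$. The inequality has no error term and does not involve the order of the graph. It is a counterpart of Reiher's clique density theorem for Nikiforov's spectral Turán theorem. We determine the cases of equality and prove stability. The proof also gives sharp bounds on the fourth powers of all positive eigenvalues and on closed walks of every odd length.

## 1 Introduction

Let $k_s(G)$ be the number of copies of $K_s$ in a graph $G$. The Erdős–Rademacher problem asks for the least value of $k_s(G)$ when the order and size of $G$ are given. Lovász and Simonovits [15] predicted that the following graphs are asymptotically optimal.

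For an integer $r\ge2$ and reals $x>0$ and $0\le y\le x$, let $L=L(r,x,y)$ be the complete multipartite graph with $r$ parts of size $x$ and one part of size $y$. Non-integer sizes are read as vertex weights on $K_{r+1}$. Thus
$$k_s(L)=\binom rs x^s+\binom r{s-1}x^{s-1}y. \tag{1}$$
Razborov [20] confirmed the prediction for $s=3$, Nikiforov [17] for $s=4$, and Reiher for all $s$.

**Theorem 1** (Reiher [21]). *If $G$ has the same order as $L=L(r,x,y)$ and at least as many edges, then $k_s(G)\ge k_s(L)$ for every $s\ge3$.*

In spectral extremal graph theory, the ratio $\lambda^2/2m$ plays the role of the edge density. Here $m$ is the size of the graph and $\lambda$ is its spectral radius.

**Theorem 2** (Nikiforov [16]). *If $\lambda^2>2m\left(1-\frac1{s-1}\right)$, then $k_s(G)\ge1$.*

The case $s=3$ is Nosal's theorem, which has the following counting form.

**Theorem 3** (Bollobás and Nikiforov [3]). *Every graph satisfies $k_3(G)\ge\frac13\lambda(\lambda^2-m)$.*

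Ning and Zhai [18] characterized equality in Theorem 3 and found the sharp number of triangles forced by $\lambda\ge\sqrt m$. They also asked for spectral counting theorems for cliques and other color-critical graphs. Under the condition of Theorem 2, Li, Liu and Zhang [13] found $\Omega(m^{(s-2)/2})$ copies of $K_s$. Fang, Lin and Zhai [9] and Chen and Li [4] proved counting results for color-critical graphs near this threshold. For graphs of given order, see [5, 8].

Beyond the neighborhood of the threshold lies the following question, which to our knowledge was open for every $s\ge4$.

**Problem 1.** Determine the asymptotic minimum of $k_s(G)/m^{s/2}$ for every value of $\lambda^2/2m$.

Our main result answers it.

**Theorem 4.** *Let $s\ge4$, and let $G$ be a graph with $m\ge1$ edges and spectral radius $\lambda$, where $\lambda^2\ge2m\left(1-\frac1{s-1}\right)$. Put*
$$r=\left\lfloor\frac{2m}{2m-\lambda^2}\right\rfloor,\qquad x=\frac1r\left(\lambda+\sqrt{\frac{2rm-(r+1)\lambda^2}{r-1}}\right),\qquad y=\frac{\lambda\,(\lambda-(r-1)x)}{rx}.$$
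*Then*
$$k_s(G)\ \ge\ F_s(m,\lambda):=\binom rs x^s+\binom r{s-1}x^{s-1}y .$$
*Equality holds if and only if $x,y$ are integers and $G$ is $L(r,x,y)$, up to isolated vertices.*

**Remark.** The parameters are chosen so that $L(r,x,y)$ has size $m$ and spectral radius $\lambda$. Rounding its part sizes shows that the bound is asymptotically attained for every value of $\lambda^2/2m$ in the stated range. Below this range the asymptotic minimum is zero.

The hypothesis $s\ge4$ is necessary. The graph $K_5-e$ has $7$ triangles, while $F_3(9,1+\sqrt7)>7.01$.

Theorem 4 contains an analogue of Theorem 3 with the best constant.

**Corollary 5.** *For $s\ge4$, every graph with $m\ge1$ edges satisfies*
$$k_s(G)\ge\left(\frac{\lambda}{s-1}\right)^{s-2}\left(\lambda^2-\frac{s-2}{s-1}\cdot2m\right).$$
*Equality holds exactly for the regular complete $(s-1)$-partite and $s$-partite graphs, up to isolated vertices.*

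We deduce Theorem 4 from a statement about the whole spectrum $\lambda_1\ge\lambda_2\ge\cdots$ of the adjacency matrix $A(G)$.

**Theorem 6.** *Let $s\ge4$ and $L=L(r,x,y)$, where $r\ge s-1$ and $0\le y<x$. Suppose that $k_2(G)\le k_2(L)$ and $k_s(G)\le k_s(L)$. Then the following hold.*

*(i) $\sum_{\lambda_i>0}\lambda_i^4\le\lambda(L)^4$, with equality if and only if $G$ is $L$, up to isolated vertices.*

*(ii) $\operatorname{tr}A(G)^\ell\le\operatorname{tr}A(L)^\ell$ for $\ell=4$ and for every odd $\ell\ge3$.*

Part (ii) determines, up to $o(m^{\ell/2})$, the largest number of odd cycles $C_\ell$ in a graph with $m$ edges and at most a given number of copies of $K_s$.

Theorem 1 has many extremal graphs, since the subgraph $K_{x,y}$ of $L$ may be replaced by any triangle-free graph of the same order and size; see [10, 19]. In the spectral problem the extremal graph is unique, even asymptotically.

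**Theorem 7.** *For every $s\ge4$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $G,r,x,y$ be as in Theorem 4, with $\lambda^2\le(1-\varepsilon)2m$ and $k_s(G)\le F_s(m,\lambda)+\delta m^{s/2}$. Then adding and deleting at most $\varepsilon m$ edges turns $G$, up to isolated vertices, into a complete multipartite graph with $r+1$ possibly empty parts, whose sizes differ from $x,\dots,x,y$ by at most $\varepsilon\sqrt m$.*

The proof of Theorem 6 has two steps. First we show that a graph with few copies of $K_s$ has no more triangles and no more copies of $K_4$ than $L$. For graphs of given order, such comparisons were obtained by Li, Liu and Zhang [12]; see also Ma, Wang and Zhu [14]. We need a version without the order, and we prove it by adapting the symmetrization arguments of Zykov [23] and Bollobás [2].

The first step bounds the third and fourth spectral moments. The second step uses these moments to bound the positive eigenvalues. It develops the trace argument of Ning and Zhai [18], with one added ingredient: the number of eigenvalues in an interval is an integer.

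We fix some notation. A *weighted graph* $H$ is a finite graph with vertex weights $w_a\ge0$, and vertices of weight zero are ignored. Ordinary graphs have unit weights. We let $k_j(H)$ be the sum, over all $j$-cliques, of the product of their weights. The matrix $A(H)$ has entry $\sqrt{w_aw_b}$ at each edge $ab$ and zero elsewhere. A complete multipartite graph has the same clique counts and nonzero eigenvalues as the complete graph weighted by its part sizes. We call $H$ *balanced* if it is complete and its weights are equal.

Section 2 contains the comparison of clique counts. Theorems 4 and 6 and Corollary 5 are proved in Section 3, and Theorem 7 in Section 4. Section 5 lists some open problems.

## 2 Clique counts in graphs of given size

For every weighted graph we have $\operatorname{tr}A^2=2k_2$ and $\operatorname{tr}A^3=6k_3$. Also, for $j\ge3$,
$$j!\,k_j\le\operatorname{tr}A^j\le(2k_2)^{j/2}. \tag{2}$$

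The eigenvalues of $L(r,x,y)$ are $-x$, repeated $r-1$ times, together with two numbers $\lambda$ and $-z$ that satisfy
$$\lambda-z=(r-1)x,\qquad \lambda z=rxy,\qquad 0\le z\le x. \tag{3}$$
Fix $m>0$. For real $\tau\ge2$, let $L_\tau$ be the graph $L(r,x,y)$ with $r=\lfloor\tau\rfloor$, $y=(\tau-r)x$ and $k_2=m$. Since $L(r,x,x)=L(r+1,x,0)$, it depends continuously on $\tau$.

**Lemma 2.1.** *For $j\ge3$, the count $k_j(L_\tau)$ is zero for $\tau\le j-1$ and strictly increasing for $\tau\ge j-1$. The ratio $\lambda(L_\tau)^2/2m$ is strictly increasing, and it equals $1-1/r$ when $\tau$ is an integer $r$.*

*Proof.* The vanishing is clear from (1). Let $r\ge j-1$ and $\beta=y/x\in(0,1)$. By (1), the logarithmic derivative of $k_j/k_2^{j/2}$ with respect to $\beta$ is
$$\frac j{r-j+1+j\beta}-\frac j{r-1+2\beta}.$$
It is positive because $(j-2)(1-\beta)>0$.

By (3), the ratio $c=z/x$ satisfies $c(r-1+c)=r\beta$, so it increases from $0$ to $1$ with $\beta$. Finally,
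$$\frac{2m}{\lambda^2}=1+\frac{r-1+c^2}{(r-1+c)^2}$$
is strictly decreasing for $c\in[0,1]$. ∎

Solving $(r-1)x+z=\lambda$ and $(r-1)x^2+z^2=2m-\lambda^2$ with $0\le z<x$ gives the parameters in Theorem 4.

The next lemma reduces an inequality along a line segment to two simple cases. It will apply because, for fixed $r$ and $x$, all the counts (1) are affine in $y$.

**Lemma 2.2.** *Let $j\ge3$, let $\Sigma\subset(0,\infty)^2$ be a closed line segment, and let $h$ be an affine function on $\Sigma$. Call a weighted graph admissible if $(k_2,k_j)\in\Sigma$, and put $\Phi=k_{j+1}-h(k_2,k_j)$. Suppose that $\Phi\ge0$ for every admissible graph that is balanced or has $(k_2,k_j)$ at an endpoint of $\Sigma$. Then $\Phi\ge0$ for every admissible graph.*

*Proof.* Let $H$ be a counterexample with the fewest vertices. It has positive weights and no isolated vertices.

Suppose that $a$ and $b$ are distinct nonadjacent vertices. Every clique count is an affine function of $(w_a,w_b)$. Hence there is a line through the present value of $(w_a,w_b)$ along which $(k_2,k_j)$ stays on the line containing $\Sigma$. Let $I$ be the closed interval of this line on which $w_a,w_b\ge0$ and $(k_2,k_j)\in\Sigma$. It is bounded, because $k_2$ is bounded on $\Sigma$ and has positive coefficients at both $w_a$ and $w_b$.

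Since $\Phi$ is affine on $I$, it is negative at an end of $I$. At that end either a weight vanishes or $(k_2,k_j)$ is an endpoint of $\Sigma$. The first contradicts minimality and the second contradicts the hypothesis. So $H$ is complete.

The admissible weightings of this complete graph form a compact set. Indeed, let $w$ be the largest weight and $\sigma$ the sum of the others. Then $w\sigma\le k_2$ and $k_j\le k_2\sigma^{j-2}+\sigma^j$. Thus $w\to\infty$ would force $k_j\to0$, which is impossible on $\Sigma$.

Among the admissible weightings that minimize $\Phi$, take one that maximizes $k_1^2+k_2^2$. As $\Phi<0$, its pair $(k_2,k_j)$ is interior to $\Sigma$, and it has two distinct positive weights $w_a,w_b$. Every clique count is affine in
$$(p,q)=(w_a+w_b,\ w_aw_b),$$
and $(p,q)$ can be varied freely in a neighborhood of its present value. Choose a short segment, centered at this value, on which the graph stays admissible.

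On this segment $\Phi$ is affine, so by minimality it is constant. The affine map $(p,q)\mapsto(k_1,k_2)$ is injective, so $k_1^2+k_2^2$ is strictly convex on the segment. This contradicts the choice of the weighting. ∎

**Lemma 2.3.** *Let $s\ge4$ and $L=L(r,x,y)$ with $r\ge s-1$. If a weighted graph $H$ satisfies $k_2(H)\le k_2(L)$ and $k_s(H)\le k_s(L)$, then $k_j(H)\le k_j(L)$ for $3\le j\le s$.*

*Proof.* We first prove two claims, in which $j\ge3$ and $H'$ is any weighted graph.

**Claim 2.1.** *Let $T$ be balanced on $p\ge j$ vertices. If $k_2(H')=k_2(T)$ and $k_j(H')=k_j(T)$, then $k_{j+1}(H')\ge k_{j+1}(T)$.*

*Proof.* The case $p=j$ is trivial, so let $p>j$. Scale the weights so that $2k_2=1$. For $\sqrt{1-1/j}\le\sigma\le1$, put
$$f_t=t\sigma-\frac{t-1}\sigma,\qquad a=\prod_{t=2}^{j-1}f_t,\qquad b=af_j .$$
The balanced graph on $q\ge j$ vertices has weights $w=(q(q-1))^{-1/2}$. For $\sigma=\sqrt{1-1/q}$ we have $(q-t)w=f_t$. So this graph has $j!\,k_j=a$ and $(j+1)!\,k_{j+1}=b$.

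The function $a$ is positive and strictly increasing, and
$$\frac{db}{da}=f_j+\Big(\sum_{t=2}^{j-1}g_t\Big)^{-1},\qquad g_t=\frac{f_t'}{f_tf_j'}=\frac{t\sigma^2+t-1}{t\sigma^2-t+1}\cdot\frac{\sigma}{j\sigma^2+j-1}.$$
Both factors of $g_t$ are positive and decreasing for $\sigma^2\ge1-1/j$. Also, $f_j$ is nonnegative and increasing. Hence $b$ is a strictly increasing convex function of $a$, and it starts at $b=0$.

The tangent line at the point corresponding to $T$ therefore meets $b=0$ at some $a_0>0$. Apply Lemma 2.2 to the segment
$$2k_2=1,\qquad a_0\le j!\,k_j\le2,$$
with $(j+1)!\,h$ given by this tangent line. At the lower endpoint $h=0$. By (2), no graph lies at the upper endpoint. Balanced graphs satisfy $\Phi\ge0$ by convexity. Thus $\Phi(H')\ge0$, as required. ∎

**Claim 2.2.** *Let $L'=L(p,x',y')$ with $p\ge j$. If $k_2(H')\le k_2(L')$ and $k_j(H')\ge k_j(L')$, then $k_{j+1}(H')\ge k_{j+1}(L')$.*

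*Proof.* Scale down the weights of $H'$ until $k_j(H')=k_j(L')$. Then add a disjoint weighted edge so that $k_2(H')=k_2(L')$. Neither step increases $k_{j+1}(H')$.

Let $\Sigma$ be the segment traced by the pair $(k_2,k_j)$ of $L(p,x',t)$ for $0\le t\le x'$. At the point with parameter $t$, let $h=k_{j+1}(L(p,x',t))$. By (1), $h$ is affine on $\Sigma$.

The endpoints of $\Sigma$ come from balanced graphs, so Claim 2.1 gives $\Phi\ge0$ there. Now suppose that a balanced graph on $q$ vertices has the same pair as $L(p,x',t)$. Lemma 2.1 gives $q=p+t/x'$, so this pair is an endpoint. The claim follows from Lemma 2.2. ∎

Write $L=L_\tau$, and suppose that $k_j(H)>k_j(L)$ for some $3\le j<s$. By continuity there is $\tau'>\tau$ with $k_j(H)\ge k_j(L_{\tau'})$. Repeated use of Claim 2.2 gives $k_s(H)\ge k_s(L_{\tau'})$. Since $\tau\ge s-1$, Lemma 2.1 gives $k_s(L_{\tau'})>k_s(L)$, a contradiction. ∎

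## 3 Proofs of Theorems 4 and 6

Let $e_{ab}$ be $1$ if $ab$ is an edge and $0$ otherwise. For a weighted graph $H$, define
$$M(H)=\sum_{a,b,c,d}w_aw_bw_cw_d\;e_{ab}e_{cd}(1-e_{ac}e_{bd})(1-e_{ad}e_{bc})\ \ge0 .$$
A quadruple contributes exactly when its vertices are distinct and $\{ab,cd\}$ is the only perfect matching on them. The four-vertex graphs with a unique perfect matching are $2K_2$, the path $P_4$, and the triangle with a pendant edge. These graphs also occur in Smith's description [22] of the graphs with one positive eigenvalue.

**Lemma 3.1.** *Every weighted graph satisfies*
$$\operatorname{tr}A^4=2k_2^2+12k_4-\tfrac12M.$$
*Moreover, $M=0$ if and only if the graph is complete multipartite, up to isolated vertices.*

*Proof.* Expanding the product gives $M=(2k_2)^2-2\operatorname{tr}A^4+24k_4$. A complete multipartite graph contains none of the three graphs above as an induced subgraph, so it has $M=0$.

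Conversely, suppose that non-adjacency is not transitive on the non-isolated vertices. Then there are an edge $ab$ and a non-isolated vertex $c$ adjacent to neither $a$ nor $b$. For any neighbor $d$ of $c$, the quadruple $(a,b,c,d)$ contributes to $M$. ∎

For the rest of this section, $L=L(r,x,y)$ with $r\ge3$ and $0\le y<x$. We write $\lambda_0=\lambda(L)$ and take $z<x$ as in (3).

**Lemma 3.2.** *A weighted complete graph with the same nonzero eigenvalues as $L$ is $L$.*

*Proof.* A complete graph with $p$ positive weights has $p-1$ negative eigenvalues, since its matrix is congruent to $A(K_p)$. So $p=r+1$ if $y>0$, and $p=r$ if $y=0$.

Let $v=(\sqrt{w_i})_i$. The matrix $A+xI=vv^T+\operatorname{diag}(x-w_i)$ has nullity $r-1\ge2$. Hence some weight equals $x$. The kernel then consists of the vectors that are orthogonal to $v$ and supported where $w_i=x$. So exactly $r$ weights equal $x$. The remaining weight, if there is one, is determined by $\operatorname{tr}A^2=2k_2$. ∎

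Let $H$ be a weighted graph with eigenvalues $\lambda_i$. Let $\mu_1\ge\mu_2\ge\cdots$ be the absolute values of its negative eigenvalues, followed by zeros. The corresponding sequence $(\mu_i^0)$ for $L$ is $x,\dots,x,z,0,\dots$, with $r-1$ entries equal to $x$. Put
$$u=\min\{\mu_r,x\},\qquad N(t)=\#\{i:\mu_i>t\}-\#\{i:\mu_i^0>t\}\quad(t>0).$$

**Lemma 3.3.** *For all $t>0$ we have $N(t)(x-t)(u-t)\ge0$. For every polynomial $P$ with $P(0)=0$,*
$$\operatorname{tr}P(A(H))-\operatorname{tr}P(A(L))=\sum_{\lambda_i>0}P(\lambda_i)-P(\lambda_0)-\int_0^\infty N(t)P'(-t)\,dt. \tag{4}$$

*Proof.* For $t<x$, the second count in $N(t)$ is $r-1$ or $r$. If $t<u$, the first count is at least $r$, so $N(t)\ge0$. If $u<t<x$, then $u=\mu_r$ and the first count is at most $r-1$, so $N(t)\le0$. If $t>x$, the second count is zero, so $N(t)\ge0$.

Identity (4) follows by summing $P(-\mu)=-\int_0^\mu P'(-t)\,dt$ over the negative eigenvalues. ∎

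We apply (4) to
$$f(t)=\frac{t^4}4+\frac{(x+u)t^3}3+\frac{xut^2}2,\qquad f'(t)=t(t+x)(t+u).$$
Write $\Delta_j=k_j(H)-k_j(L)$ and
$$J=\int_0^\infty|N(t)|\cdot|t(x-t)(u-t)|\,dt.$$
Lemmas 3.1 and 3.3 give the key identity
$$\sum_{\lambda_i>0}f(\lambda_i)-f(\lambda_0)+J+\frac{M(H)}8=3\Delta_4+2(x+u)\Delta_3+\Big(xu+\frac{k_2(H)+k_2(L)}2\Big)\Delta_2 . \tag{5}$$

**Proof of Theorem 6.** We may assume that $G$ has an edge, and we take $H=G$. By hypothesis and Lemma 2.3, $\Delta_2,\Delta_3,\Delta_4\le0$.

(i) Let $\Lambda=(\sum_{\lambda_i>0}\lambda_i^4)^{1/4}$. Since $f(t)/t^4$ decreases on $(0,\infty)$, we have $f(\lambda_i)\ge\lambda_i^4f(\Lambda)/\Lambda^4$ for each positive eigenvalue. Hence (5) gives
$$f(\Lambda)+J+\frac{M(G)}8\le f(\lambda_0).$$
As $f$ is strictly increasing on $(0,\infty)$, we obtain $\Lambda\le\lambda_0$.

If $\Lambda=\lambda_0$, then $J=M(G)=0$. By Lemma 3.1, $G$ is complete multipartite up to isolated vertices, so its only positive eigenvalue is $\Lambda=\lambda_0$. Since $N=0$ almost everywhere, its negative eigenvalues are those of $L$. Lemma 3.2 shows that $G$ is $L$. The converse is clear.

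(ii) By Lemma 3.1 and the signs of the $\Delta_j$,
$$\operatorname{tr}A(G)^j\le\operatorname{tr}A(L)^j\qquad(j=2,3,4). \tag{6}$$
Let $\ell\ge5$ be odd, and put $v=\lambda_1$. By (i), $v\le\lambda_0$.

*Case 1: $v\ge x+u$.* In the cubic
$$c(t)=(t-v)(t+x)(t+u)=t^3-(v-x-u)t^2-(vx+vu-xu)t-vxu,$$
all coefficients other than the leading one are nonpositive. So, by induction, the remainder of every power of $t$ modulo $c$ has nonnegative coefficients.

Write $t^{\ell-2}=c(t)g(t)+q(t)$ with $\deg q\le2$. The value $g(t)$ is the third divided difference of the $(\ell-2)$th power at the points $t,v,-x,-u$. The third derivative of an odd power is nonnegative, so $g\ge0$ on $\mathbb R$.

Define $P$ by $P(0)=0$ and
$$P'(t)=t\,q(t)-t^{\ell-1}=t(v-t)(t+x)(t+u)g(t).$$
Then $P$ increases on $[0,v]$ and decreases on $[v,\infty)$. Therefore
$$\sum_{\lambda_i>0}P(\lambda_i)\ge P(v)\ge P(\lambda_0).$$
Lemma 3.3 also gives $-N(t)P'(-t)\ge0$ for $t>0$. By (4), $\operatorname{tr}P(A(G))\ge\operatorname{tr}P(A(L))$.

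On the other hand, $P(t)=c_2t^2+c_3t^3+c_4t^4-t^\ell/\ell$ with $c_2,c_3,c_4\ge0$. Together with (6), this gives $\operatorname{tr}A(G)^\ell\le\operatorname{tr}A(L)^\ell$.

*Case 2: $v<x+u$.* Scale all weights so that $x=1$. Then $v<1+u\le2\le\lambda_0$, and
$$\operatorname{tr}A(G)^2\le\lambda_0^2+r-1+z^2\le\lambda_0^2+\lambda_0 .$$
Since $r\ge3$, we have $\mu_1,\mu_2,\mu_3\ge u$. Hence
$$\operatorname{tr}A(G)^\ell\le v^{\ell-2}\sum_{\lambda_i>0}\lambda_i^2\le\lambda_0^{\ell-5}(1+u)^3(\lambda_0^2+\lambda_0-3u^2).$$
For $0\le u\le1$, the function $(t^2+t-3u^2)/t^5$ decreases on $[2,\infty)$. Also, by the AM–GM inequality,
$$(1+u)^3(6-3u^2)\le\tfrac18(2+2u)^3(9-6u)\le\tfrac18\left(\tfrac{15}4\right)^4<25.$$
Thus $\operatorname{tr}A(G)^\ell\le\frac{25}{32}\lambda_0^\ell$, while
$$\operatorname{tr}A(L)^\ell=\lambda_0^\ell-(r-1)-z^\ell\ge\lambda_0^\ell-\lambda_0\ge\tfrac{15}{16}\lambda_0^\ell .$$
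This completes the proof. ∎

**Proof of Theorem 4.** The graph $L=L(r,x,y)$ has size $m$ and spectral radius $\lambda$, and $r\ge s-1$. Suppose that $k_s(G)\le k_s(L)$. Theorem 6(i) gives
$$\lambda^4\le\sum_{\lambda_i>0}\lambda_i^4\le\lambda(L)^4=\lambda^4 .$$
So equality holds there, and $G$ is $L$ up to isolated vertices. In every other case $k_s(G)>k_s(L)=F_s(m,\lambda)$. ∎

**Proof of Corollary 5.** If the right side is negative, the inequality is strict. Otherwise Theorem 4 applies, and it suffices to compare $F_s(m,\lambda)$ with the right side. By homogeneity, take $\lambda=1$.

For fixed $r\ge s-1$, the parameter $x$ ranges over $[\frac1r,\frac1{r-1}]$. With $z=1-(r-1)x$ we have
$$m=\binom r2x^2+z,\qquad F_s=\binom rsx^s+\frac1r\binom r{s-1}x^{s-2}z .$$
Differentiation gives $dm/dx=(r-1)(rx-1)$ and
$$\frac{dF_s}{dm}=-\frac{\binom r{s-1}}{r(r-1)}\;x^{s-3}\big(s-2-(r-s+1)x\big).$$
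The expression $x^{s-3}(s-2-(r-s+1)x)$ is strictly increasing in $x$, because $(r-s+1)x<1\le s-3$. So $F_s$ is strictly concave in $m$ between consecutive balanced graphs.

The claimed bound is affine in $m$, so only the balanced graphs need to be checked. For the balanced graph on $r$ vertices, the inequality reads
$$\frac{r-s+1}{r-1}\cdot\frac1{s!}\Big(1-\frac1{(r-1)^2}\Big)\prod_{t=2}^{s-3}\Big(1-\frac t{r-1}\Big)\ \ge\ \frac{r-s+1}{r-1}\cdot\frac1{(s-1)^{s-1}} .$$
This is an equality for $r=s-1$ and $r=s$. For $r>s$ it is strict, since the factors in parentheses increase with $r$. The equality cases now follow from those of Theorem 4. ∎

## 4 Proof of Theorem 7

We use the induced removal lemma of Alon, Fischer, Krivelevich and Szegedy [1] in the following form. Fix a finite family of graphs. Suppose that an $n$-vertex graph has $o(n^{|V(F)|})$ induced copies of each member $F$. Then it can be made free of induced copies of all members by changing $o(n^2)$ pairs.

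**Proof of Theorem 7.** Suppose that the theorem fails for some $s$ and $\varepsilon$. Take a sequence of counterexamples $G$, without isolated vertices, for which $\delta\to0$. A graph occurring infinitely often would attain equality in Theorem 4, and so would not be a counterexample. Hence $m\to\infty$.

Let $H$ be $G$ with all weights equal to $m^{-1/2}$, so that $k_2(H)=1$. Pass to a subsequence on which $\lambda(H)$ converges to some $\lambda_0$. In this proof $L=L_\tau=L(r,x,y)$, with $y<x$, denotes the fixed graph with $k_2(L)=1$ and $\lambda(L)=\lambda_0$. It exists because $\lambda_0^2\le2(1-\varepsilon)$, and it has $r\ge s-1$. By continuity, $k_s(H)\le k_s(L)+o(1)$.

**Claim 4.1.** *We have $M(G)=o(m^2)$, and $\mu_i(H)\to\mu_i^0$ for every $i$.*

*Proof.* Fix $\tau'>\tau$. Eventually $k_s(H)\le k_s(L_{\tau'})$, so Lemma 2.3 gives $k_j(H)\le k_j(L_{\tau'})$ for $j=3,4$. Letting $\tau'\to\tau$, we see that $\Delta_3,\Delta_4\le o(1)$. Since $\Delta_2=0$ and $\lambda(H)\to\lambda_0$, identity (5) yields $M(H)\to0$ and $J\to0$.

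If $|\mu_i-\mu_i^0|\ge\eta>0$, then $|N|\ge1$ on an interval of length $\eta$. This bounds $J$ below by a positive number depending only on $\eta$ and $x$. Hence $\mu_i\to\mu_i^0$. ∎

**Claim 4.2.** *There is a set $Z$ of at most $72\sqrt m$ vertices that spans all but $o(m)$ edges of $G$.*

*Proof.* Since $\lambda(G)^2\ge4m/3$, Theorem 3 gives at least $m^{3/2}/9$ triangles. Fewer than $\sqrt m/18$ vertices have degree above $36\sqrt m$, and each lies in at most $m$ triangles. So the other vertices span at least $m^{3/2}/18$ triangles. By (2), they span $\Omega(m)$ edges.

As $M(G)=o(m^2)$, one of these edges, say $ab$, forms a contributing quadruple with only $o(m)$ edges $cd$. Every other edge $cd$ satisfies $e_{ac}e_{bd}=1$ or $e_{ad}e_{bc}=1$. We may therefore take $Z$ to be the union of the neighborhoods of $a$ and $b$. ∎

Delete the edges not spanned by $Z$, and note that $|Z|=\Theta(\sqrt m)$. Apply the removal lemma on $Z$ to the three four-vertex graphs with a unique perfect matching. By Lemma 3.1, after $o(m)$ changes in total we obtain a complete multipartite graph $G'$, up to isolated vertices. These changes move each eigenvalue by $o(\sqrt m)$.

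Let $n_1\ge n_2\ge\cdots$ be the part sizes of $G'$, followed by zeros. The matrix of the corresponding weighted complete graph is a rank-one positive semidefinite perturbation of $-\operatorname{diag}(n_i)$. So interlacing gives $n_{i+1}\le\mu_i(G')$. Since the trace is zero, Claim 4.1 and (3) give
$$\sum_{i>r+1}n_i\le\sum_{i>r}\mu_i(G')=\lambda(G')-\sum_{i\le r}\mu_i(G')=o(\sqrt m).$$
Isolating the vertices outside the first $r+1$ parts therefore costs $o(m)$ edges.

On a further subsequence, $n_i/\sqrt m\to w_i$ for $i\le r+1$. The complete graph with weights $w_i$ has the same nonzero eigenvalues as $L$. By Lemma 3.2, its weights are $x,\dots,x,y$. If $y=0$, we isolate the last part too, at a cost of $o(m)$ edges.

By Lemma 2.1, the part sizes that Theorem 4 assigns to $G$, divided by $\sqrt m$, converge to the same weights. So $G$ eventually satisfies the conclusion of the theorem, a contradiction. ∎

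## 5 Concluding remarks

Theorem 6(ii) covers closed walks of length four and of every odd length. Our argument does not cover the remaining lengths, because the divided difference $g$ can then change sign.

**Problem 2.** Does Theorem 6(ii) hold for every even $\ell\ge6$?

Bollobás and Nikiforov [3] conjectured that, for non-complete graphs, $\lambda^2$ may be replaced by $\lambda_1^2+\lambda_2^2$ in Theorem 2. This was recently proved by Coutinho, Liu, Spier, Tang and Zhang; see the account in [11], and see [7] for related questions. Theorem 6(i) shows that Theorem 4 remains true with $\lambda$ replaced by $(\sum_{\lambda_i>0}\lambda_i^4)^{1/4}$. A counting theorem for $\lambda_1^2+\lambda_2^2$ must look different, since two disjoint copies of $L$ are then competitors.

**Problem 3.** Determine the asymptotic minimum of $k_s(G)$ in terms of $m$ and $\lambda_1^2+\lambda_2^2$.

Finally, Ning and Zhai [18] also asked about books and odd wheels; for books at the threshold, see [6, 13]. Lemma 2.2 relies on the fact that a clique cannot contain two nonadjacent vertices. Problem 1 for these graphs will therefore need a different argument.
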